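\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Confidence Sets Based on Sparse Estimators Are Large Because They Cover Shifts of the Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\"{o}tscher's theorem on the size of confidence sets based on sparse estimators is proved by a single substitution: under a local alternative, a nonrandom shift of the estimator equals the true parameter with probability tending to one, and is therefore covered just as often. The argument gives a somewhat stronger conclusion, and a converse shows that concentration of the estimation error along a ray is necessary.
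\end{abstract}

\section{Introduction}

A sparse estimator returns an exact zero for each vanishing coordinate of the parameter, with probability tending to one. Hodges' estimator, least squares after consistent model selection, and the suitably tuned SCAD estimator of Fan and Li (2001) are familiar instances. P\"{o}tscher (2009) proved that this property is incompatible with confidence sets of the usual size. If a set contains a sparse estimator and has asymptotic infimal coverage probability $\delta$, then at unfavorable parameter values it extends, in any prescribed direction, beyond any prescribed multiple of $n^{-1/2}$ with probability at least $\delta-o(1)$.

Particular estimators had been treated earlier, for instance by Kabaila (1995) and Leeb and P\"{o}tscher (2005). More detailed results for thresholding and penalized estimators were subsequently obtained by P\"{o}tscher and Schneider (2010), Farchione and Kabaila (2010), and Amann and Schneider (2018). The only proof of the general theorem known to us is the original one. It splits the coverage event according to whether the estimator vanishes, bounds one piece by contiguity, and embeds the other, an intersection of three events, in an event concerning the extent of the set. Farchione and Kabaila (2010, Appendix A) use a similar decomposition in a Gaussian model.

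We instead ask whether the confidence set contains one particular point, the estimator plus $\gamma/\sqrt{n}$. When the true parameter is $\gamma/\sqrt{n}$, this point \emph{is} the true parameter with probability tending to one, so the answer can be read off from the definition of coverage. The whole proof takes three sentences. Its probabilistic part involves no notion of size and does not require the set to contain the estimator.

The original proof is itself short, and we want to be clear about what is borrowed. The choice of local alternatives, and the use of contiguity to show that a sparse estimator still vanishes under them, are taken from Leeb and P\"{o}tscher (2008, proof of Theorem 2.1) and P\"{o}tscher (2009). The simplification concerns everything after that step. We do not claim a different underlying mechanism; indeed, Proposition \ref{converse} shows that the theorem is equivalent to a concentration property of the kind that this step supplies. No result from these papers is assumed in our proofs.

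The plan is as follows. Section 2 contains the theorem, its proof, and the converse. In Section 2.1 we derive the two theorems of P\"{o}tscher (2009) on partially sparse estimators from one argument. Section 3 uses hard-thresholding to show the limits of the conclusions. Nothing after the proof of Theorem \ref{main} is needed for that proof.

\section{On shifts of a sparse estimator and the size of confidence sets}

We work in the framework of P\"{o}tscher (2009). For each $n$, let $\{P_{n,\theta}:\theta\in\mathbb{R}^k\}$ be probability measures on a measurable space $(\mathcal{X}_n,\mathfrak{X}_n)$. The \emph{contiguity assumption} is that, for all $\gamma\in\mathbb{R}^k$ and all sequences $E_n\in\mathfrak{X}_n$,
\begin{equation}
P_{n,0}(E_n)\to 0\quad\text{implies}\quad P_{n,\gamma/\sqrt{n}}(E_n)\to 0. \label{contig}
\end{equation}
An estimator, that is, a sequence of measurable maps $\hat\theta_n:\mathcal{X}_n\to\mathbb{R}^k$, is \emph{sparse} if $P_{n,\theta}(\hat\theta_{n,i}=0)\to1$ for all $\theta$ and $i$ with $\theta_i=0$.

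A \emph{random set} $C_n$ assigns a subset of $\mathbb{R}^k$ to each sample point in such a way that all events $\{\theta\in C_n\}$ are measurable. Its asymptotic infimal coverage probability is
\[
\delta=\liminf_{n\to\infty}\inf_{\theta\in\mathbb{R}^k}P_{n,\theta}(\theta\in C_n),
\]
and it is \emph{based on} $\hat\theta_n$ if $P_{n,\theta}(\hat\theta_n\in C_n)=1$ for all $n$ and $\theta$. The size of a set $C$ is measured by its Euclidean diameter $\diam(C)$, and by its extent from a point $a\in C$ along a unit vector $e$,
\[
\ext(C,a,e)=\sup\{\lambda\geq0:a+\lambda e\in C\}\leq\diam(C).
\]
[As in the original, nonmeasurable sets are assigned their inner probability. Two sets that agree on a measurable set $G$ have probabilities differing by at most $P(G^c)$. This remains true for inner probabilities, as one sees by intersecting their measurable subsets with $G$.]

Assertions (\ref{ext}) and (\ref{diam}) below make up the main theorem of P\"{o}tscher (2009), which is Theorem 2 in the arXiv version.

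\begin{theorem}
\label{main}Assume (\ref{contig}), let $\hat\theta_n$ be sparse, and let $C_n$ be random sets with asymptotic infimal coverage probability $\delta$. Then for every $\gamma\in\mathbb{R}^k$
\begin{equation}
\liminf_{n\to\infty}P_{n,\gamma/\sqrt{n}}\left(\hat\theta_n+\gamma/\sqrt{n}\in C_n\right)\geq\delta. \label{shift}
\end{equation}
If $C_n$ is based on $\hat\theta_n$, then for all $t\geq0$ and all unit vectors $e\in\mathbb{R}^k$
\begin{align}
\liminf_{n\to\infty}\sup_{\theta\in\mathbb{R}^k}P_{n,\theta}\left(\sqrt{n}\ext(C_n,\hat\theta_n,e)\geq t\right)&\geq\delta, \label{ext}\\
\liminf_{n\to\infty}\sup_{\theta\in\mathbb{R}^k}P_{n,\theta}\left(\sqrt{n}\diam(C_n)\geq t\right)&\geq\delta. \label{diam}
\end{align}
\end{theorem}

\begin{proof}
The probability that $\hat\theta_n\neq0$ tends to zero under $P_{n,0}$ by sparsity, and hence under $P_{n,\theta_n}$, where $\theta_n=\gamma/\sqrt{n}$, by (\ref{contig}). Therefore
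\[
P_{n,\theta_n}(\hat\theta_n+\theta_n\in C_n)=P_{n,\theta_n}(\theta_n\in C_n)+o(1)\geq\delta+o(1),
\]
which is (\ref{shift}). Taking $\gamma=te$ gives (\ref{ext}) and (\ref{diam}), since a set containing $\hat\theta_n$ and $\hat\theta_n+te/\sqrt{n}$ has extent and diameter at least $t/\sqrt{n}$ by definition.
\end{proof}

A single distant point is enough to make an extent large, whereas (\ref{shift}) specifies which points are covered. For sets of nonrandom shape this gives a bound on the Lebesgue measure $\vol(C_n)$, with no assumption of convexity or connectedness.

\begin{corollary}
\label{volume}In Theorem \ref{main}, let $C_n=\hat\theta_n+K_n$ for nonrandom Borel sets $K_n$, and let $\delta>0$. Then every $\gamma\in\mathbb{R}^k$ lies in $\sqrt{n}K_n$ for all large $n$, and $n^{k/2}\vol(C_n)\to\infty$.
\end{corollary}

\begin{proof}
The probability in (\ref{shift}) is now the indicator $\mathbf{1}(\gamma\in\sqrt{n}K_n)$, which must thus be one eventually. Integrate over $\gamma$ and apply Fatou's lemma.
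\end{proof}

[In linear regression, the first assertion of the corollary can also be deduced from the risk bounds for sample-size dependent losses in Section 2 of Leeb and P\"{o}tscher (2008).]

\begin{remark}
(Other rates, nuisance parameters, linear functions) The extensions noted by P\"{o}tscher (2009) come from the same substitution. It applies to any sequence $\theta_n$ with $P_{n,\theta_n}(\hat\theta_n\neq0)\to0$. If this holds for all sequences $\theta_n=\gamma/v_n$, with given $v_n>0$, then $v_n$ can take the place of $\sqrt{n}$. Only the parameter values $0$ and $\theta_n$ are used, so a nuisance parameter can be held fixed, and in Theorem \ref{main} the parameter space can be any neighborhood of the origin. For a confidence set for $A\theta$ based on $A\hat\theta_n$, where $A$ has full row rank, substitute $A\hat\theta_n+A\theta_n$ for $A\theta_n$ and choose $\gamma$ with $A\gamma=te$.
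\end{remark}

The first sentence of the proof of Theorem \ref{main} shows that, for suitable parameter values, the scaled error $\sqrt{n}(\theta-\hat\theta_n)$ concentrates at the endpoint of the ray $L_t=\{\lambda e:\lambda\geq t\}$. The next result shows that concentration on this ray is exactly what (\ref{ext}) requires.

\begin{proposition}
\label{converse}Fix a unit vector $e$ and an estimator $\hat\theta_n$. Neither contiguity nor sparsity is assumed. The following are equivalent.

(a) Inequality (\ref{ext}) holds for all $t\geq0$ and all sequences $C_n$ based on $\hat\theta_n$, each with its own value of $\delta$.

(b) For all $t\geq0$, $\ \sup_{\theta\in\mathbb{R}^k}P_{n,\theta}\big(\sqrt{n}(\theta-\hat\theta_n)\in L_t\big)\to1$.
\end{proposition}

\begin{proof}
Given (b), choose $\theta_n$ such that $\sqrt{n}(\theta_n-\hat\theta_n)\in L_t$ with $P_{n,\theta_n}$-probability tending to one. On this event, a set containing $\hat\theta_n$ and $\theta_n$ has extent at least $t/\sqrt{n}$, and (a) follows.

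If (b) fails, it fails for some $t>0$, because $L_t$ decreases in $t$. The supremum in (b) is then at most $1-\varepsilon$ for some $\varepsilon>0$ and all $n$ in an infinite set $N$. Let $C_n$ be the complement of $\hat\theta_n+n^{-1/2}L_t$ for $n\in N$, and let $C_n=\mathbb{R}^k$ otherwise. These random sets contain $\hat\theta_n$ and have $\delta\geq\varepsilon$. But $\sqrt{n}\ext(C_n,\hat\theta_n,e)=t$ for $n\in N$, so (\ref{ext}) fails with $2t$ in place of $t$.
\end{proof}

\subsection{The case of partially sparse estimators}

Write $\theta=(\alpha',\beta')'$ and $\hat\theta_n=(\hat\alpha_n',\hat\beta_n')'$, and call $\hat\theta_n$ \emph{partially sparse} if the sparsity condition holds for the coordinates in $\beta$. Let $A=(A_1,A_2)$ be a $q\times k$ matrix of rank $q$, so that $A\theta=A_1\alpha+A_2\beta$. The estimation error may now remain random in the limit, but for a bound on the diameter it is enough that the error be large. The two cases below are Theorems 9 and 10 in the arXiv version of P\"{o}tscher (2009). We use his alternatives, and observe that the comparison of diameter and error in his proof of the second case handles both.

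\begin{theorem}
\label{partial}Let $\hat\theta_n$ be partially sparse. Suppose that for some $\alpha$ and every $\gamma$ the measures $P_{n,\theta_n}$, with $\theta_n=(\alpha',\gamma'/\sqrt{n})'$, are contiguous with respect to $P_{n,(\alpha',0')'}$. Assume also one of the following.

(a) $\rank A_1<q$.

(b) There are a random vector $Z$ and a matrix $D$ with $A_1D\neq A_2$ such that, for every $\gamma$, $\sqrt{n}(\hat\alpha_n-\alpha)$ converges in distribution to $Z+D\gamma$ under $P_{n,\theta_n}$.

Let $C_n\subseteq\mathbb{R}^q$ be random sets based on $A\hat\theta_n$, and put $\delta=\liminf_{n}\inf_\theta P_{n,\theta}(A\theta\in C_n)$. Then (\ref{diam}) holds for every $t\geq0$.
\end{theorem}

\begin{proof}
Put $R_n=A_1\sqrt{n}(\hat\alpha_n-\alpha)-A_2\gamma$. By partial sparsity and contiguity, with $P_{n,\theta_n}$-probability tending to one we have $\hat\beta_n=0$, and hence $A\hat\theta_n-A\theta_n=R_n/\sqrt{n}$. A set containing $A\hat\theta_n$ and $A\theta_n$ then has diameter at least $\Vert R_n\Vert/\sqrt{n}$. So for every $\gamma$ the left-hand side of (\ref{diam}) is at least $\delta-r(\gamma)$, where
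\[
r(\gamma)=\limsup_{n\to\infty}P_{n,\theta_n}(\Vert R_n\Vert<t).
\]
In case (a), take a unit vector $u$ with $u'A_1=0$. Since $A$ has rank $q$, we have $u'A_2\neq0$ and can choose $\gamma$ with $u'A_2\gamma=t$. Then $\Vert R_n\Vert\geq|u'R_n|=t$, so $r(\gamma)=0$. In case (b), the portmanteau inequality for closed sets gives
\[
r(\gamma)\leq\Pr\left(\Vert A_1Z+(A_1D-A_2)\gamma\Vert\leq t\right),
\]
which tends to zero along large multiples of any $\gamma$ with $(A_1D-A_2)\gamma\neq0$.
\end{proof}

\section{An Example: Three confidence sets containing a hard-thresholding estimator}

Let $\bar y$ be the mean of $n\geq2$ independent $N(\theta,1)$ observations $y_1,\ldots,y_n$, and let $\hat\theta_n=\bar y\,\mathbf{1}(|\bar y|>\eta_n)$, where $\eta_n\to0$ and $\sqrt{n}\eta_n\to\infty$. This estimator is sparse, because $\sqrt{n}\bar y$ is standard normal when $\theta=0$. Assumption (\ref{contig}) holds because the Cauchy--Schwarz inequality gives $P_{n,\gamma/\sqrt{n}}(E)^2\leq\exp(\gamma^2)P_{n,0}(E)$.

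Fix $0<\delta<1$, let $\Phi$ be the standard normal distribution function, and put $z=\Phi^{-1}((1+\delta)/2)$. The usual interval $I_n=[\bar y-z/\sqrt{n},\bar y+z/\sqrt{n}]$ has coverage probability $\delta$ at every $\theta$. Each of the following sets is based on $\hat\theta_n$.

\begin{proposition}
(a) Let $S_n=\mathbb{R}$ if $y_1-y_2\leq\sqrt{2}\,\Phi^{-1}(\delta)$, and $S_n=\{\hat\theta_n\}$ otherwise. Then $S_n$ has infimal coverage probability $\delta$, and gives equality in (\ref{shift})--(\ref{diam}) for $\gamma\neq0$ and $t>0$.

(b) The set $U_n=I_n\cup\{\hat\theta_n\}$ has infimal coverage probability $\delta$, and $\sqrt{n}\vol(U_n)=2z$.

(c) The convex hull $H_n$ of $U_n$ has infimal coverage probability at least $\delta$, and
\[
\lim_{t\to\infty}\ \sup_{\theta\in\mathbb{R}}\ \limsup_{n\to\infty}P_{n,\theta}\left(\sqrt{n}\diam(H_n)\geq t\right)=0.
\]
\end{proposition}

\begin{proof}
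The events $\{S_n=\mathbb{R}\}$ and $\{\theta\in I_n\}$ have $P_{n,\theta}$-probability $\delta$ for every $\theta$, while $P_{n,\theta}(\hat\theta_n=\theta)=0$ for $\theta\neq0$. This gives the coverage statements. For $S_n$, all the events in (\ref{shift})--(\ref{diam}) equal $\{S_n=\mathbb{R}\}$, which proves (a). Adding a point to $I_n$ leaves its measure unchanged, which proves (b). For (c), note that
\[
\sqrt{n}\diam(H_n)\leq2z+\sqrt{n}|\bar y|\,\mathbf{1}(|\bar y|\leq\eta_n).
\]
For fixed $\theta\neq0$ the last term vanishes with probability tending to one. For $\theta=0$ it is bounded by the absolute value of a standard normal variable. Hence for $t>2z$ the supremum in (c) is at most $2\Phi(2z-t)$.
\end{proof}

By (a), the constant $\delta$ in Theorem \ref{main} is best possible. By (b), Corollary \ref{volume} does not extend to sets of arbitrary random shape. By (c), the supremum and the limit in (\ref{diam}) cannot be interchanged, even for intervals, so the parameter in the proof of Theorem \ref{main} has to move with $n$.

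\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Amann, N. and Schneider, U. (2018). Uniform asymptotics and confidence regions based on the adaptive Lasso with partially consistent tuning. arXiv:1810.02665.

\item Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348--1360.

\item Farchione, D. and Kabaila, P. (2010). Variable-width confidence intervals in Gaussian regression and penalized maximum likelihood estimators. arXiv:1008.4203.

\item Kabaila, P. (1995). The effect of model selection on confidence regions and prediction regions. \emph{Econometric Theory} 11, 537--549.

\item Leeb, H. and P\"{o}tscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21, 21--59.

\item Leeb, H. and P\"{o}tscher, B. M. (2008). Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{Journal of Econometrics} 142, 201--211. arXiv:0704.1466.

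\item P\"{o}tscher, B. M. (2009). Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\={a}} 71-A, 1--18. arXiv:0711.1036.

\item P\"{o}tscher, B. M. and Schneider, U. (2010). Confidence sets based on penalized maximum likelihood estimators in Gaussian regression. \emph{Electronic Journal of Statistics} 4, 334--360. arXiv:0806.1652.
\end{list}

\end{document}
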